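\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{How far the $1/e$-strategy of best choice can be beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A player tries to stop at the best of $n$ items, which come at independent uniform times, without being told $n$. Gnedin asked whether the $1/e$-strategy can be improved for all $n$ at once. We prove that it cannot, but that giving up any one value of $n$ is enough to improve it strictly for all the others. The largest advantage that can be sustained for large $n$ is asymptotic to $(\cosh 1-1)/n^2$, and it is attained with a single exceptional value. We also find the sharp advantage, and the second term of the value of the game, when an upper bound on $n$ is known.
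\end{abstract}

\section{Introduction}

Suppose $n$ ranked items are shown to a player at independent times, uniform on $[0,1]$. She sees the time of each arrival and how the item compares with its predecessors. She may accept one item, at the moment it appears, and wins if it is the best of all. The number $n$ is hidden from her. A strategy $\tau$ is therefore judged by the whole sequence of its winning probabilities $W(\tau,n)$, $n\geq1$.

Call an item a record if it is better than all earlier ones. The \emph{$1/e$-strategy} accepts the first record after time $1/e$. Stewart \cite{Stewart} obtained a rule of this kind from the improper uniform prior on $n$. Bruss \cite{Bruss84} proved that its winning probability decreases to $1/e$ as $n$ grows. Since even a player who knows $n$ has limiting chance $1/e$, the strategy is minimax. It is not optimal against any proper prior \cite{Gnedin}, nor in the model of complete ignorance studied by Bruss and Rogers \cite{BR}. See \cite{GD} for an account of the Bayesian solutions.

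Gnedin \cite{Gnedin} examined the strategy from the viewpoint of dominance. He showed that it can be strictly improved on every finite set of values of $n$. He also showed that, at the cost of a loss for $n=1$, it can be matched for $n=2$ and beaten for all $n>2$. In these and his other constructions the advantage is exponentially small in $n$. He left open whether some strategy dominates the $1/e$-strategy with no exception, and suggested that a negative answer would be due to the case $n=1$.

We answer this question and determine where, and by how much, improvement is possible. Let
$$\kappa=\frac{(e-1)^2}{2e}=\cosh 1-1=0.543\cdots.$$
Allowing all strategies, including randomised and history-dependent ones, we prove the following.
\begin{itemize}
\item[(i)] Every strategy other than the $1/e$-strategy is strictly worse for some $n$. In particular, the $1/e$-strategy is undominated (Theorem \ref{T-adm}).
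\item[(ii)] For every $m\geq1$ there is a minimax strategy that strictly beats the $1/e$-strategy for all $n\neq m$ (Theorem \ref{T-one}).
\item[(iii)] The strategy in (ii) can be chosen so that
$$W(\tau,n)=\frac1e+\frac{\kappa}{n^2}+O(n^{-5/2}),$$
while every strategy has $\liminf_n n^2\,(W(\tau,n)-1/e)\leq\kappa$ (Theorems \ref{T-rate} and \ref{T-one}).
\item[(iv)] If it is known that $n\leq N$, the largest guaranteed advantage over the $1/e$-strategy is $(\pi^2\kappa+o(1))/N^2$, and the largest guaranteed winning probability is $1/e+(4\pi^2\kappa+o(1))/N^2$ (Corollary \ref{C-bounded}).
\end{itemize}
Thus the $1/e$-strategy is dominated on a nonempty set of positive integers exactly when the set omits some integer, and $n=1$ plays no special role. We prove (iii) in a finer form: every coefficient in the scale
$$\frac{\kappa}{n^2}\left(1+\frac1{(\log n)^2}+\frac1{(\log n\,\log\log n)^2}+\cdots\right)$$
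is attainable, and none can be increased. Statement (iv) is a case of a necessary and sufficient condition for attaining a prescribed profile of advantages (Theorem \ref{T-bounded}).

Several ideas come from statistical decision theory. The proof of (i) is Blyth's limiting Bayes method \cite{Blyth}, applied to the geometric priors whose optimal rules were found by Bruss \cite{Bruss87}. The link between risk improvement and a Dirichlet form, which lies behind (iii) and (iv), is known in estimation from the work of Brown \cite{Brown}, Levit \cite{Levit} and Bickel \cite{Bickel}. Here we establish such a link for the stopping problem. The logarithmic scale is the classical one of oscillation theory \cite{Hille}.

\section{Strategies and their payoffs}

Put $\alpha=1/e$ and $\beta=1-\alpha$, so that $\kappa=e\beta^2/2$. The letters $C,c$ denote positive constants that may change from line to line.

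Let $T_1<\cdots<T_n$ be the arrival times and $R_1,\cdots,R_n$ the relative ranks. The ranks are independent of each other and of the times, and $R_k$ is uniform on $\{1,\cdots,k\}$. The $k$th item is a record if $R_k=1$. A strategy decides on the $k$th item using $(T_i,R_i)_{i\leq k}$ and, possibly, independent randomisation. As usual, only records may be accepted. We identify strategies that act in the same way almost surely for every $n$.

Let $\tau_x$ accept the first record after time $x$. Its winning probability is \cite{Bruss84}, \cite[Section 2.2]{Gnedin}
\begin{equation}\label{pn}
p_n(x)=-x\log x+r_n(x),\qquad r_n(x)=\sum_{i>n}\frac{(1-x)^i}{i(i-1)}.
\end{equation}
The \emph{advantage} of $\tau$ over the $1/e$-strategy $\tau_\alpha$ is
$$\Delta_n(\tau)=W(\tau,n)-p_n(\alpha).$$
It differs from $W(\tau,n)-1/e$ by the exponentially small term $r_n(\alpha)$. As in \cite{Gnedin}, one strategy \emph{dominates} another on a set $Z$ if it is at least as good for all $n\in Z$ and better for some $n\in Z$. When no set is named, $Z$ consists of all positive integers. A strategy is \emph{minimax} if $W(\tau,n)\geq1/e$ for all $n$.

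\subsection{General strategies}

For $1\leq k\leq n$ set
$$b_{n,k}(t)=\binom{n-1}{k-1}t^{k-1}(1-t)^{n-k},\qquad g_{n,k}=\sum_{i=k}^{n-1}\frac1i-1.$$
The density of $T_k$ is $nb_{n,k}$, and $|g_{n,k}|\leq n$. To a strategy $\tau$ attach the functions
$$\rho_k(t)=\Prob(\tau\text{ accepts none of the first $k$ items}\mid T_k=t,\ R_k=1).$$
They do not depend on $n\geq k$, because given $T_k=t$ the earlier times are uniform order statistics on $[0,t]$. The next lemma extends the derivative formula of \cite[Lemma 5]{Gnedin} to arbitrary strategies.

\begin{lemma}\label{L-rep}
For every strategy,
\begin{equation}\label{rep}
W(\tau,n)=\frac1n+\sum_{k=1}^n g_{n,k}\int_0^1 b_{n,k}(t)\rho_k(t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_k$ and $Y_k$ indicate that items $k+1,\cdots,n$ include no record and exactly one record, respectively. Then $\E X_k=k/n$ and $\E(Y_k-X_k)=(k/n)g_{n,k}$. Let $E_k$ be the event that item $k$ is a record and none of the first $k$ items is accepted. If $k<k'$ are consecutive record indices then $Y_k=X_{k'}$, and $Y_k=0$ at the last record. By telescoping, the indicator of a win is
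$$X_1+\sum_{k=1}^n 1_{E_k}(Y_k-X_k).$$
The event $E_k$ is independent of $(X_k,Y_k)$ and has probability $(n/k)\int_0^1 b_{n,k}\rho_k\dd t$. Taking expectations gives (\ref{rep}).
\end{proof}

The strategy $\tau_x$ has $\rho_k(t)=1_{\{t<x\}}$. Hence
\begin{equation}\label{adv}
\Delta_n(\tau)=\sum_{k=1}^n g_{n,k}\int_0^1 b_{n,k}(t)\,[\rho_k(t)-1_{\{t<\alpha\}}]\dd t.
\end{equation}
The bracket lies in $[-1,0]$ for $t<\alpha$ and in $[0,1]$ for $t>\alpha$. Our upper bounds use nothing else about $\tau$.

\subsection{Cutoff strategies}

The strategy with \emph{cutoffs} $\ba=(a_1,a_2,\cdots)$ stops at the first $k$ with $R_k=1$ and $T_k\geq a_k$. If the cutoffs are nonincreasing then $\rho_k(t)=1_{\{t<a_k\}}$, and the winning probability equals
\begin{equation}\label{wtilde}
\widetilde w_n(\ba):=\frac1n+\sum_{k=1}^n g_{n,k}\int_0^{a_k}b_{n,k}(t)\dd t.
\end{equation}
For other cutoffs we will use $\widetilde w_n(\ba)$ as an approximation.

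\subsection{Geometric weights}

Write
$$\ell(t)=-1-\log t,\qquad u_t(q)=\frac{qt}{1-q+qt}.$$
Differentiating the binomial series for $(1-z)^{-k}$ in the parameter $k$, and putting $z=q(1-t)$, gives
\begin{equation}\label{gf}
\sum_{n\geq k}q^n\,b_{n,k}(t)\,g_{n,k}=\frac{u_t(q)^k}{t}\,\ell(1-q+qt),\qquad |q|(1-t)<1.
\end{equation}
The numbers $t\,b_{n,k}(t)$, $n\geq k$, form the distribution of the number $M$ of Bernoulli$(t)$ trials needed for $k$ successes. Evaluating (\ref{gf}) and its derivative at $q=1$, we get
\begin{equation}\label{mom}
\E M=\frac kt,\qquad \E g_{M,k}=\ell(t),\qquad \Cov(M,g_{M,k})=\frac{1-t}{t}.
\end{equation}

\section{Limits to dominance}

\subsection{The $1/e$-strategy is undominated}

Define
$${\cal R}(\tau)=\sum_{k\geq1}\int_0^1\frac{|\ell(t)|}{t}\,\bigl|\rho_k(t)-1_{\{t<\alpha\}}\bigr|\dd t\in[0,\infty].$$
If ${\cal R}(\tau)=0$, then almost surely $\tau$ accepts no record before time $\alpha$ and passes none after it. So ${\cal R}(\tau)>0$ unless $\tau=\tau_\alpha$.

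\begin{thm}\label{T-adm}
Every strategy satisfies
\begin{equation}\label{abel}
\limsup_{q\uparrow1}\sum_{n\geq1}q^n\Delta_n(\tau)\leq-{\cal R}(\tau).
\end{equation}
Consequently, if $\tau\neq\tau_{1/e}$ then $W(\tau,n)<W(\tau_{1/e},n)$ for some $n$.
\end{thm}

\begin{proof}
Let $\beta<q<1$. By (\ref{adv}), (\ref{gf}) and absolute convergence,
$$\sum_{n\geq1}q^n\Delta_n(\tau)=\sum_{k\geq1}\int_0^1\frac{u_t(q)^k}{t}\,\ell(1-q+qt)\,[\rho_k(t)-1_{\{t<\alpha\}}]\dd t.$$
The factor $\ell(1-q+qt)$ changes sign from plus to minus at $t_q=\alpha-\beta(1-q)/q$. The integrands are therefore nonpositive outside $[t_q,\alpha]$. On this interval
$$|\ell(1-q+qt)|\leq e\beta(1-q),\qquad \sum_{k\geq1}\frac{u_t(q)^k}{t}=\frac{q}{1-q},$$
so its total contribution is at most $e\beta^2(1-q)$, which tends to $0$. Since $u_t(q)\to1$, Fatou's lemma applied to the remaining part gives (\ref{abel}).
\end{proof}

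The theorem also singles out the $1/e$-strategy among the many minimax ones.

\begin{cor}\label{C-surplus}
Every minimax strategy satisfies
$$\sum_{n\geq1}\left(W(\tau,n)-\frac1e\right)\leq\frac1e,$$
with equality if and only if $\tau=\tau_{1/e}$.
\end{cor}

\begin{proof}
By (\ref{pn}), $\sum_n r_n(\alpha)=\sum_{i\geq2}\beta^i/i=1-\beta=1/e$. The terms $W(\tau,n)-1/e=\Delta_n(\tau)+r_n(\alpha)$ are nonnegative. By monotone convergence and (\ref{abel}), their sum is at most $1/e-{\cal R}(\tau)$.
\end{proof}

\subsection{Slowly varying weights}

To bound the size of the advantage we need weights more flexible than $q^n$.

\begin{assertion}\label{P-upper}
There are absolute constants $K_0$ and $C$ with the following property. Let $K\geq K_0$, and let $\phi\geq0$ be a $C^2$ function on $\mathbb R$ that is constant on $(-\infty,K]$, vanishes for large arguments, and satisfies
$$|\phi^{(i)}(z)|\leq Bz^{3/5-i},\qquad z\geq K,\quad i=0,1,2.$$
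Then for every strategy
\begin{equation}\label{upper}
\sum_{n\geq1}\phi(n)^2\Delta_n(\tau)\leq4\kappa\int_0^\infty\phi'(z)^2\dd z+CB^2K^{-1/25}.
\end{equation}
\end{assertion}

\begin{proof}
By homogeneity take $B=1$. By (\ref{adv}), the left side of (\ref{upper}) is at most $\sum_kI_k(\phi)$, where
$$I_k(\phi)=\int_0^1\bigl(\sgn(t-\alpha)F_k(t)\bigr)_+\dd t,\qquad F_k(t)=\sum_{n\geq k}\phi(n)^2b_{n,k}(t)g_{n,k}.$$
Fix $k$, and put $L=k+K$ and $\varphi=L^{-1/10}\phi$. We will show that
\begin{equation}\label{Ik}
I_k(\varphi)\leq2(e-1)^2\varphi'(ek)^2+O(L^{-5/4}\log L).
\end{equation}
This suffices. Indeed, after multiplication by $L^{1/5}$ the errors sum over $k$ to $O(K^{-1/20}\log K)$. Also $\sum_k\phi'(ek)^2$ differs from $e^{-1}\int\phi'^2$ by $O(\int|\phi'\phi''|)=O(K^{-4/5})$, and $2(e-1)^2/e=4\kappa$.

From now on $F_k$ is formed with $\varphi$. For $z\geq k-L/4$ we have $\max(z,K)\geq L/4$, whence
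\begin{equation}\label{der}
|\varphi'(z)|\leq CL^{-1/2},\qquad|\varphi''(z)|\leq CL^{-3/2},\qquad|(\varphi^2)''(z)|\leq CL^{-1}.
\end{equation}
Moreover $\varphi(z)\leq CL^{1/2}$ for $z\leq24k$.

\medskip\noindent
\emph{Times $t\leq1/24$.} Only the negative part of $F_k$ matters here. We have $g_{n,k}\geq\log(n/k)-1$. So $g_{n,k}$ is always at least $-1$, is nonnegative for $n\geq3k$, and is at least $1$ for $n\geq8k$.

If $12k>K$, the negative terms of $F_k(t)$ total at most $CkL\,8^k\,24^{-k}$ in modulus, which is exponentially small in $L$.

If $12k\leq K$, then $\varphi(n)$ is constant for $n\leq12k$. In this range $b_{n,k}(t)$ is nondecreasing in $n$ when $k\geq2$, because $b_{n+1,k}/b_{n,k}=n(1-t)/(n-k+1)$. When $k=1$ it lies in $[1/2,1]$. Hence each of the $4k$ terms with $8k\leq n<12k$ is at least half the modulus of any negative term. There are at most $2k$ negative terms, so $F_k(t)\geq0$.

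\medskip\noindent
\emph{Times $t>1/24$.} Take $M$ as in (\ref{mom}), and put
$$z=k/t,\qquad G=g_{M,k},\qquad A=\E\varphi(M)^2,\qquad\Gamma=\Cov(\varphi(M)^2,G).$$
Then $tF_k(t)=A\ell(t)+\Gamma$, so the integrand of $I_k(\varphi)$ is
\begin{equation}\label{integrand}
t^{-1}\bigl(\sgn(t-\alpha)\Gamma-A|\ell(t)|\bigr)_+.
\end{equation}
As $M$ is a sum of $k$ independent geometric variables, $\|M-z\|_8\leq Ck^{1/2}$. The map $n\mapsto g_{n,k}$ is $(1/k)$-Lipschitz, so $\|G-\E G\|_8\leq Ck^{-1/2}$. Expanding $\varphi^2$ at $z$ and using (\ref{mom}) and (\ref{der}), we find
\begin{equation}\label{AG}
A=\varphi(z)^2+O(1),\qquad\Gamma=2\varphi(z)\varphi'(z)\frac{1-t}{t}+O(L^{-1/2}).
\end{equation}
In particular $\Gamma=O(1)$. Note also that $|\ell(t)|\geq|t-\alpha|$. We split these times into two sets.

First consider those $t$ with $\varphi(z)\geq L^{1/4}$. Here $|\Gamma|/A\leq CL^{-3/4}$, so (\ref{integrand}) vanishes unless $|t-\alpha|\leq CL^{-3/4}$. In that case $|z-ek|\leq CL^{1/4}$. Writing $v=\varphi(ek)$ and $v'=\varphi'(ek)$, we get from (\ref{der})
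$$v\geq L^{1/4}/2,\qquad\varphi(z)=v\,(1+O(L^{-1/2})),\qquad\varphi'(z)=v'+O(L^{-5/4}).$$
By (\ref{AG}), the integrand is then at most
$$\Bigl(2e(e-1)v\,\bigl[\sgn(t-\alpha)v'+CL^{-3/4}\bigr]-e^2v^2(1-CL^{-1/2})\,|t-\alpha|\Bigr)_+.$$
Integrate on each side of $\alpha$, using $\int_0^\infty(a-bs)_+\dd s=a_+^2/(2b)$ and $|v'|\leq CL^{-1/2}$. The first set contributes at most $2(e-1)^2v'^2+O(L^{-5/4})$.

Now consider those $t$ with $\varphi(z)<L^{1/4}$. Since $\varphi(z\pm L^{7/8})\geq0$, Taylor's formula and (\ref{der}) force $|\varphi'(z)|\leq CL^{-5/8}$. A second use of Taylor's formula gives $\|\varphi(M)-\varphi(z)\|_4\leq CL^{-5/8}k^{1/2}$. For an independent copy $(M^*,G^*)$ of $(M,G)$,
$$\Gamma=\tfrac12\,\E\bigl[(\varphi(M)+\varphi(M^*))(\varphi(M)-\varphi(M^*))(G-G^*)\bigr].$$
H\"older's inequality with exponents $2,4,4$ yields $|\Gamma|\leq CA^{1/2}L^{-5/8}$, and hence
$$|\Gamma|\leq A|\ell(t)|+CL^{-5/4}/|\ell(t)|.$$
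Thus (\ref{integrand}) is at most $C\min(1,L^{-5/4}/|t-\alpha|)$, and the second set contributes $O(L^{-5/4}\log L)$. This proves (\ref{Ik}).
\end{proof}

\subsection{The largest advantage for large $n$}

Let $\log_j$ be the $j$-fold iterated logarithm. For large $z$ define
$$\Pi_0(z)=z,\qquad\Pi_j(z)=z\,\log_1z\cdots\log_jz,\qquad S_j(z)=\sum_{i=0}^j\frac1{\Pi_i(z)^2}.$$
Then $(\log_{j+1}z)'=1/\Pi_j(z)$. The function $V_j=\Pi_j'/\Pi_j=\sum_{i\leq j}1/\Pi_i$ satisfies
$$V_j'=-\sum_{0\leq l\leq i\leq j}\frac1{\Pi_l\Pi_i}=-\frac{V_j^2+S_j}{2}.$$
Therefore $f_j=\Pi_j^{1/2}$ solves
\begin{equation}\label{fj}
f_j''+\tfrac14S_jf_j=0.
\end{equation}

\begin{thm}\label{T-rate}
For every strategy and every $j\geq0$,
$$\liminf_{n\to\infty}\ \Pi_j(n)^2\left(W(\tau,n)-\frac1e-\kappa S_j(n)\right)\leq0.$$
In particular, $\liminf_n n^2\,(W(\tau,n)-1/e)\leq\kappa$.
\end{thm}

\begin{proof}
Otherwise there is $\eta>0$ such that $\Delta_n(\tau)\geq\kappa S_j(n)+\eta\,\Pi_j(n)^{-2}$ for all large $n$. By stretching a bump function, choose a smooth $\chi\geq0$ with compact support in $(0,\infty)$ and $4\kappa\int\chi'^2<\eta\int\chi^2$. For large $K$ let
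$$\phi(z)=f_j(z)\,\chi(\log_{j+1}z-\log_{j+1}K)\quad\text{for }z\geq K,$$
and $\phi(z)=0$ for $z<K$. We have $\phi^{(i)}(z)=O(f_j(z)z^{-i})$ for $i\leq2$, uniformly in $K$. So Proposition \ref{P-upper} applies with $B$ independent of $K$. The function $\phi^2(\kappa S_j+\eta\Pi_j^{-2})$ has derivative $O(z^{-9/5})$, so its sum over the integers differs from its integral by $O(K^{-4/5})$. Hence, as $K\to\infty$,
$$\eta\int\frac{\phi^2}{\Pi_j^2}\leq4\kappa\int\left(\phi'^2-\tfrac14S_j\phi^2\right)+o(1)=4\kappa\int f_j^2\,\bigl((\phi/f_j)'\bigr)^2+o(1),$$
where the equality follows from (\ref{fj}) by integration by parts. In the variable $\log_{j+1}z$ this reads $\eta\int\chi^2\leq4\kappa\int\chi'^2+o(1)$, contrary to the choice of $\chi$.
\end{proof}

\section{The best alternatives to the $1/e$-strategy}

We now attain the limits set by Theorems \ref{T-adm} and \ref{T-rate} with one strategy. A small, slowly decreasing shift of the cutoffs gives the optimal advantage for large $n$, at the price of losses for many small $n$. A second perturbation moves all these losses to a prescribed value $m$.

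\subsection{Slowly varying cutoffs}

\begin{lemma}\label{L-slow}
Fix $B>0$, and let $K\geq\max(1,4eB)$ and $n\geq1$. Suppose $\delta\in C^2[0,n]$ satisfies
\begin{equation}\label{delta}
|\delta^{(i)}(z)|\leq B(z+K)^{-1-i},\qquad i=0,1,2.
\end{equation}
Then for the cutoffs $a_k=\alpha+\delta(k)$,
$$\widetilde w_n(\ba)=\alpha+r_n(\alpha+\delta(\alpha n))-\beta\delta'(\alpha n)-\frac e2\,\delta(\alpha n)^2+O\bigl(n^{-1/2}(n+K)^{-2}\bigr).$$
The implied constant depends only on $B$.
\end{lemma}

\begin{proof}
Put $L=n+K$ and $x=\alpha+\delta(\alpha n)$. Both $x$ and the cutoffs lie within $\alpha/4$ of $\alpha$. By (\ref{wtilde}),
\begin{equation}\label{diff}
\widetilde w_n(\ba)-p_n(x)=\sum_{k=1}^ng_{n,k}\int_x^{a_k}b_{n,k}(t)\dd t.
\end{equation}
For $k<\alpha n/2$ we have $|a_k-x|\leq Bn/K^2$, and the binomial tail bound gives $b_{n,k}(t)\leq Ce^{-cn}$ on the interval of integration. These terms total $O(K^{-2}e^{-cn})$. This is within the stated error, because $L\leq(n+1)K$.

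For $k\geq\alpha n/2$ put $y=k-\alpha n$. On the interval of integration $|t-\alpha|\leq C/n$, so
$$\frac{\partial}{\partial t}\log b_{n,k}(t)=\frac{k-1-(n-1)t}{t(1-t)}=O(|y|+1),$$
and the same bound holds between $t$ and $\alpha$. Together with Taylor's formula this gives
\begin{align*}
b_{n,k}(t)&=b_{n,k}(\alpha)\,\bigl[1+O((|y|+1)/n)\bigr],\\
a_k-x&=\delta'(\alpha n)\,y+O(y^2L^{-3}),\\
g_{n,k}&=\log(\alpha n/k)+O(1/n)=-y/(\alpha n)+O(1/n+y^2/n^2).
\end{align*}
Since $|y|\leq n$, the $k$th term of (\ref{diff}) equals
$$b_{n,k}(\alpha)\left[-\delta'(\alpha n)\frac{y^2}{\alpha n}+O\left(\frac1{L^2}\Bigl(\frac{|y|}{n}+\frac{|y|^3}{n^2}\Bigr)\right)\right].$$
Under the binomial weights $b_{n,k}(\alpha)$, $1\leq k\leq n$, the means of $|y|$, $y^2$ and $|y|^3$ are $O(n^{1/2})$, $\alpha\beta n+O(1)$ and $O(n^{3/2})$. The indices $k<\alpha n/2$ contribute exponentially little to these means. Thus (\ref{diff}) equals $-\beta\delta'(\alpha n)+O(n^{-1/2}L^{-2})$. It remains to use (\ref{pn}) and $-x\log x=\alpha-\frac e2(x-\alpha)^2+O(L^{-3})$.
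\end{proof}

The main term simplifies under the Riccati substitution. For a positive function $f$,
\begin{equation}\label{ric}
\delta(z)=2\beta\,\frac{f'(ez)}{f(ez)}\qquad\text{gives}\qquad-\beta\delta'(\alpha n)-\frac e2\,\delta(\alpha n)^2=-4\kappa\,\frac{f''(n)}{f(n)}.
\end{equation}

\subsection{Moving the loss}

If the cutoffs are moved from $\alpha$ in the direction $(d_k)$, the derivative of $\widetilde w_n$ is
$$\Lambda_n=\sum_{k=1}^nd_k\,b_{n,k}(\alpha)\,g_{n,k}.$$

\begin{lemma}\label{L-move}
For every $m\geq1$ there are $\gamma>0$, $s\in(0,1)$ and real numbers $d_1,d_2,\cdots$ such that $d_k=\gamma s^k$ for all large $k$, and
$$\Lambda_n\geq(2/3)^n\qquad\text{for all }n\neq m.$$
\end{lemma}

\begin{proof}
The functions $u(q)=\alpha q/(1-\beta q)$ and $\lambda(q)=e\,\ell(1-\beta q)$ are analytic in the disc $\Omega=\{|q|<1/\beta\}$, whose radius exceeds $3/2$. The only zero of $\lambda$ in $\Omega$ is a simple one at $q=1$, and $\lambda(3/2)>0$. If $D(w)=\sum_{k\geq1}d_kw^k$ has bounded coefficients, then (\ref{gf}) gives, for small $q$,
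\begin{equation}\label{Lgf}
\sum_{n\geq1}\Lambda_nq^n=\lambda(q)D(u(q)).
\end{equation}
We will make this close to
$$H(q)=\frac{2q}{3/2-q}-4q^m=2\sum_{n\geq1}(2/3)^nq^n-4q^m.$$

Since $H(1)=0$, the only singularity of $H/\lambda$ in $\Omega$ is a simple pole at $3/2$, and $H/\lambda\to+\infty$ as $q\uparrow3/2$. Put $s=1/u(3/2)$. This lies in $(0,1)$, because $u$ increases on $[0,1/\beta)$ and $u(1)=1$. The function $su/(1-su)$ also has a simple pole at $3/2$ as its only singularity, with residue of the same sign. Hence for a suitable $\gamma>0$ the function
$$\Phi=\frac H\lambda-\frac{\gamma su}{1-su}$$
is analytic in $\Omega$. It vanishes at $0$.

The M\"obius map $u$ takes $\{|q|\leq3/2\}$ onto a closed disc, and $\Phi\circ u^{-1}$ is analytic in a neighbourhood of that disc. It is therefore a uniform limit there of polynomials, which may be taken to vanish at $0$. Choose such a polynomial $Q$ with
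$$|\lambda(q)|\,|Q(u(q))-\Phi(q)|\leq1\qquad\text{for }|q|\leq3/2,$$
and define the $d_k$ by $D(w)=\gamma sw/(1-sw)+Q(w)$. Then (\ref{Lgf}) equals $H+\lambda\,(Q\circ u-\Phi)$. By Cauchy's estimate, the $n$th coefficient of the second summand is at most $(2/3)^n$ in modulus. The claim follows.
\end{proof}

\subsection{Dominance for $n\neq m$}

\begin{thm}\label{T-one}
For all integers $m\geq1$, $j\geq0$ and every $\varepsilon>0$ there is a minimax cutoff strategy $\tau$ such that
\begin{itemize}
\item[\rm(i)] $W(\tau,n)>W(\tau_{1/e},n)$ for all $n\neq m$,
\item[\rm(ii)] $W(\tau,m)>W(\tau_{1/e},m)-\varepsilon$,
\item[\rm(iii)] $W(\tau,n)=1/e+\kappa S_j(n)+O(n^{-5/2})$ as $n\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $K$ be large. Take $f(z)=f_j(z+K)$ in (\ref{ric}), so that $\delta(z)=\beta V_j(ez+K)$. For $j=0$ this is just $\beta/(ez+K)$. The function $\delta$ is positive and decreasing, and satisfies (\ref{delta}) on $[0,\infty)$ with $B$ depending only on $j$. With $d_k$ from Lemma \ref{L-move} and $B_1=eB+1$, put
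$$a_k^0=\alpha+\delta(k),\qquad a_k=a_k^0+\frac{B_1d_k}{K},$$
and let $\tau$ have cutoffs $\ba$. Until the last paragraph of the proof, constants may depend on $m$ and $j$ but not on $n$ or $K$. All the $a_k^0$ and $a_k$ lie in an interval $J=[\alpha-C/K,\alpha+C/K]\subset[1/3,1/2]$.

We first show that
\begin{equation}\label{step1}
\widetilde w_n(\ba)=\widetilde w_n(\ba^0)+\frac{B_1\Lambda_n}{K}+O(K^{-2}e^{-cn}).
\end{equation}
For $t\in J$ we have $|b_{n,k}'(t)|\leq Cn\,b_{n,k}(t)$. Also $|d_k|\leq Cs^k$, so by the binomial theorem
\begin{equation}\label{dkb}
|d_k|\,b_{n,k}(t)\leq C(1-t+st)^{n-1}\leq Ce^{-cn}.
\end{equation}
Replacing $b_{n,k}(t)$ by $b_{n,k}(\alpha)$ in the integral from $a_k^0$ to $a_k$ therefore changes that integral by $O(K^{-2}ne^{-cn})$. Multiplying by $g_{n,k}$ and summing gives (\ref{step1}).

Next, although the cutoffs need not be monotone, we claim that
\begin{equation}\label{step2}
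W(\tau,n)=\widetilde w_n(\ba)+O(K^{-2}e^{-cn}).
\end{equation}
For $t\geq a_k$ we have $\rho_k(t)=0$. For $t<a_k$, the quantity $1-\rho_k(t)$ is the conditional probability of an earlier stop. So (\ref{rep}) and $|g_{n,k}|\leq n$ give
$$|W(\tau,n)-\widetilde w_n(\ba)|\leq\sum_{k=2}^n\Prob(a_i\leq T_i<T_k<a_k\text{ for some }i<k).$$
The cutoffs decrease from some index $i_0$ on, and $i_0$ does not depend on $K$. Each event above thus requires $i<i_0$. It follows that two items arrive in $J$ and fewer than $i_0$ arrive before time $1/3$. The probability of this is at most
$$\binom n2|J|^2\,\Prob\bigl({\rm Bin}(n-2,1/3)<i_0\bigr)=O(K^{-2}e^{-cn}),$$
which proves (\ref{step2}).

Combine (\ref{step1}) and (\ref{step2}) with Lemma \ref{L-slow}, (\ref{ric}) and (\ref{fj}). Uniformly in $n$ and large $K$,
\begin{equation}\label{master}
\Delta_n(\tau)=\kappa S_j(n+K)+\frac{B_1\Lambda_n}{K}+r_n(\alpha+\delta(\alpha n))-r_n(\alpha)+O\left(\frac{n^{-1/2}}{(n+K)^2}\right).
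\end{equation}
For $x\geq\alpha$ we have $|r_n'(x)|\leq(1-x)^n/x\leq e(2/3)^n$. The difference of the two $r_n$ terms is therefore at least $-eB(2/3)^n/K$. For $n\neq m$, Lemma \ref{L-move} now gives
$$\Delta_n(\tau)\geq\frac{(2/3)^n}{K}+\frac{\kappa-Cn^{-1/2}}{(n+K)^2}.$$
The second term is positive for $n>(C/\kappa)^2$. For the finitely many smaller $n$, the first term outweighs the second once $K$ is large. This proves (i).

By (\ref{master}), $\Delta_m(\tau)\to0$ as $K\to\infty$. Fix $K$ so large that also $\Delta_m(\tau)>-\min(\varepsilon,r_m(\alpha))$. Then (ii) holds and $\tau$ is minimax. For this $K$ we have $S_j(n+K)=S_j(n)+O(n^{-3})$. The $r_n$ terms decay exponentially, and so does $\Lambda_n$ by (\ref{dkb}). Hence (\ref{master}) yields (iii).
\end{proof}

\subsection{Undominated minimax strategies}

In contrast to Corollary \ref{C-surplus}, being minimax and undominated does not characterise the $1/e$-strategy.

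\begin{cor}
For every $m$ there is an undominated minimax strategy, possibly randomised, that is strictly worse than $\tau_{1/e}$ for $n=m$ and strictly better for all other $n$.
\end{cor}

\begin{proof}
Describe a randomised strategy by the probabilities $\sigma_k$ that it accepts item $k$, given the first $k$ observations. The constraints are that $\sigma_k\geq0$, that $\sigma_k=0$ unless $R_k=1$, and that $\sigma_1+\cdots+\sigma_k\leq1$. They define a compact set in the product of the weak$^*$ topologies of $L^\infty$, and each $W(\cdot,n)$ is continuous on this set. Take $\tau$ from Theorem \ref{T-one}. Among the strategies at least as good as $\tau$ for all $n$, choose one that maximises $\sum_n2^{-n}W(\cdot,n)$. It is undominated and minimax, and it beats $\tau_{1/e}$ for $n\neq m$. By Theorem \ref{T-adm} it is worse for $n=m$.
\end{proof}

\section{A bounded number of items}

Suppose finally that the player knows that $n\leq N$. For strategies based on ranks alone, this game was studied by Hill and Krengel \cite{HK}. With observed times, \cite[Proposition 6]{Gnedin} shows that some positive advantage over $\tau_{1/e}$ is available for all $n\leq N$. We determine which advantages are available to leading order.

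Let $h\geq0$ be continuous on $[0,1]$. Call $h$ \emph{attainable over $\tau_{1/e}$} if there are strategies $\tau^{(N)}$ with
$$\liminf_{N\to\infty}\ \min_{n\leq N}\ \bigl[N^2\Delta_n(\tau^{(N)})-h(n/N)\bigr]\geq0.$$
Call $h$ \emph{attainable over $1/e$} if the same holds with $W(\tau^{(N)},n)-1/e$ in place of $\Delta_n(\tau^{(N)})$.

\begin{thm}\label{T-bounded}
For Lipschitz functions $\psi$ on $[0,1]$ consider the inequality
\begin{equation}\label{form}
\int_0^1h\psi^2\leq4\kappa\int_0^1\psi'^2.
\end{equation}
\begin{itemize}
\item[\rm(a)] $h$ is attainable over $\tau_{1/e}$ if and only if {\rm(\ref{form})} holds whenever $\psi(1)=0$.
\item[\rm(b)] $h$ is attainable over $1/e$ if and only if {\rm(\ref{form})} holds whenever $\psi(0)=\psi(1)=0$.
\end{itemize}
In both cases strategies with decreasing cutoffs suffice.
\end{thm}

\begin{proof}
\emph{Necessity.} Passing to $|\psi|$ and approximating in the $H^1$ norm, we may assume that $\psi$ is smooth, nonnegative, zero near $1$ and constant on some $[0,\epsilon]$. In case (b) the constant is $0$. Extend $\psi$ by constants to $\mathbb R$. Proposition \ref{P-upper} applies to $\phi(z)=N^{1/2}\psi(z/N)$ with $K=\epsilon N$ and $B$ independent of $N$. It gives
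$$\frac1N\sum_{n\leq N}\psi(n/N)^2\,N^2\Delta_n(\tau^{(N)})\leq4\kappa\int_0^1\psi'^2+o(1).$$
Letting $N\to\infty$ proves (\ref{form}) in case (a). It does so in case (b) too, since only $n\geq\epsilon N$ contribute and for these $r_n(\alpha)$ is exponentially small. The argument works along any subsequence of values of $N$.

\medskip\noindent
\emph{Sufficiency.} Fix $\theta\in(0,1)$, and choose a polynomial $h_1$ with $\theta h<h_1<\theta h+2\kappa(1-\theta)$ on $[0,1]$. We have $\int\psi^2\leq\int\psi'^2$ when $\psi(1)=0$. So $h_1$ satisfies (\ref{form}) strictly for every nonzero $\psi$ with the relevant boundary conditions.

Solve $4\kappa f''+h_1f=0$, with $(f(0),f'(0))$ equal to $(1,0)$ in case (a) and to $(0,1)$ in case (b). If $f$ had a zero $z_0\in(0,1]$, then $\psi=f1_{[0,z_0]}$ would give equality in (\ref{form}) for $h_1$. Hence $f>0$ on $(0,1]$. Change the initial data to $(1,-\epsilon)$ in case (a) and to $(\epsilon,1)$ in case (b), with $\epsilon>0$ so small that $f>0$ on $[0,1]$.

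The function $\omega=f'/f$ has $\omega'=-h_1/(4\kappa)-\omega^2<0$. Extend it to a decreasing $C^2$ function on $[0,e]$, and use the cutoffs $a_k=\alpha+\delta(k)$, $k\leq N$, where
$$\delta(z)=\frac{2\beta}{N}\,\omega\left(\frac{ez}{N}\right).$$
Lemma \ref{L-slow} with $K=N$, together with (\ref{ric}), gives uniformly for $n\leq N$
$$W(\tau^{(N)},n)=\alpha+r_n(\alpha+\delta(\alpha n))+\frac{h_1(n/N)+O(n^{-1/2})}{N^2}.$$

Let $e_{n,N}$ denote $r_n(\alpha+\delta(\alpha n))-r_n(\alpha)$ in case (a), and $r_n(\alpha+\delta(\alpha n))$ in case (b). In case (a) we have $\delta\leq-2\beta\epsilon/N$ and $r_n'<0$. So in both cases $e_{n,N}\geq0$, and $N^2e_{n,N}\to\infty$ for each fixed $n$. The error $O(n^{-1/2})$ is as small as we please beyond a fixed index, and up to that index it is absorbed by $N^2e_{n,N}$. Thus $h_1$ is attainable, and so is $\theta h$. A diagonal choice as $\theta\uparrow1$ completes the proof.
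\end{proof}

\begin{cor}\label{C-bounded}
As $N\to\infty$,
$$\sup_\tau\min_{n\leq N}\Delta_n(\tau)=\frac{\pi^2\kappa+o(1)}{N^2},\qquad
\sup_\tau\min_{n\leq N}W(\tau,n)=\frac1e+\frac{4\pi^2\kappa+o(1)}{N^2}.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{T-bounded} to constant $h$, using necessity along subsequences for the upper bounds. The infimum of $\int\psi'^2/\int\psi^2$ is $\pi^2/4$ under the condition $\psi(1)=0$, and is $\pi^2$ under $\psi(0)=\psi(1)=0$.
\end{proof}

\end{document}
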